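\documentclass[aps,prd,nofootinbib,11pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\begin{document}

\title{Azimuthal Harmonics of the Jet Momentum Imbalance to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Predictions for the $\cos(n\phi)$ asymmetries in the momentum imbalance of a lepton and a jet have so far been built from one-loop angular coefficients. We derive the form of these asymmetries to all orders in $\alpha_s$. For a narrow jet, every harmonic follows from the Collins-Soper kernel $K$ and one function that describes the energy lost by the jet. This function contains the non-global logarithms and the dependence on the jet algorithm. It cancels in a recursion between the harmonics $n$ and $n+2$, and in a phase difference of the Fourier transformed cross section, which equals $\frac{\pi}{2}[K(b)-K(b')]$. Both quantities are thereby known to four loops. We give the two-loop coefficient of every harmonic in closed form, up to one $n$-independent constant, and extend it to photon-jet and dijet production. For covariantly defined jets of any radius, an exact relation fixes all even harmonics in terms of the azimuthally averaged cross section.
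\end{abstract}
\maketitle

\section{Introduction}

A jet recoiling against a lepton, a photon or a second jet is a standard probe of the transverse motion of partons. The total transverse momentum $\vec q$ of the pair is typically much smaller than the momentum $\vec P$ of either member, and its distribution depends on the angle $\phi$ between the two vectors,
\begin{equation}
\frac{d\sigma}{d^2q}\propto\sigma_0(q)+2\sum_{n\ge1}\sigma_n(q)\cos(n\phi)\,.
\label{harm}
\end{equation}
These harmonics are sensitive to gluon saturation, diffraction and nucleon spin~\cite{Tong,ShaoDiff,KangPol}, and the first three have been measured in lepton-jet events at HERA~\cite{H1}.

Soft gluon radiation produces all of them at leading power in $q/P$. Building on Ref.~\cite{Catani}, Hatta, Xiao, Yuan and Zhou~\cite{HXYZ1,HXYZ} found that the Fourier transform of the lepton-jet cross section has the form
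\begin{equation}
W(\vec b)\propto e^{-{\rm Sud}(b)}\Big[1+2\sum_{n\ge1}\frac{i^n}{n}\,\frac{\alpha_sC_F}{\pi}\,c_n\cos(n\phi_b)\Big],
\qquad c_n=\ln\frac{1}{R^2}+f(n)\,.
\label{old}
\end{equation}
The expression for $c_n$ applies at small jet radius $R$, with $f(1)=4\ln2-2$, $f(2)=-1$, and so on. Only the angle-independent logarithms are resummed in Eq.~(\ref{old}). The anisotropy is that of a single gluon.

More is known in several directions. At small $R$ the cross section factorizes into global soft and collinear-soft parts~\cite{Buffing,CSW,LJ}, whose evolution exponentiates the one-loop angular logarithms and resums the leading non-global logarithms (NGLs). The one-loop angular dependence has been exponentiated in QED~\cite{ShaoQED}, and all even one-loop dijet coefficients are known~\cite{Agrawal}. For winner-take-all jets the global logarithms of the imbalance have been resummed at next-to-next-to-leading logarithmic accuracy~\cite{FuWTA}. Very recently the global soft function has been computed at two loops with its full azimuthal dependence~\cite{FuSoft}. To our knowledge, the harmonics of standard jets have not been obtained at two loops or beyond. The apparent obstacle is radiation near the jet boundary, which is non-global and depends on the clustering algorithm.

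We show that this radiation enters the harmonics in a rigid way. Define the all-order counterparts of $\alpha_sC_Fc_n/\pi$ by
\begin{equation}
\ln W(\vec b)=C_0(b)+2\sum_{n\ge1}\frac{i^n}{n}\,C_n(b)\cos(n\phi_b)\,.
\label{defC}
\end{equation}
For narrow jets we obtain a closed formula for $C_n$, Eq.~(\ref{master}), and from it the recursion
\begin{equation}
\Big(1+\frac{b\partial_b}{n+2}\Big)C_{n+2}-\Big(1-\frac{b\partial_b}{n}\Big)C_n
=\Big(\frac1n+\frac1{n+2}\Big)\,b\partial_bK\,,\qquad n\ge1,
\label{rec}
\end{equation}
where $K$ is the Collins-Soper kernel. Furthermore, if $\vec b\cdot\vec P=\vec b'\cdot\vec P>0$, then
\begin{equation}
\arg\frac{W(\vec b)}{W(\vec b')}=\frac{\pi}{2}\,\big[K(b,\mu)-K(b',\mu)\big]\,.
\label{phase}
\end{equation}
Both relations hold to all orders in $\alpha_s$ and at full color. Their right-hand sides contain no NGL, jet radius or parton distribution, and they are known to four loops.

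The narrow-jet results take as input the published factorization formula and the rapidity evolution of the transverse momentum dependent (TMD) soft function. The appearance of $K$ is closely related to joint threshold and TMD resummation, where the Mellin variable acts as a rapidity cutoff~\cite{Joint}. For the present observable it can be seen through two loops in the beam-jet dipoles of Ref.~\cite{FuSoft}. Our contribution is to identify the azimuthal variable with an imaginary Mellin variable for the whole cross section, and to derive the consequences for the harmonics. We work at leading power in $q/P$.

Section II treats a jet of any radius and uses only Lorentz invariance. Section III turns to narrow jets, with the all-order formula in subsections A and B, the proofs of Eqs.~(\ref{rec}) and (\ref{phase}) in subsection C, and the two-loop coefficients in subsection D. Section IV covers photon-jet and dijet production. Integrals and checks are collected in two appendices.

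\section{Lepton Plus Jet of Arbitrary Radius}

\subsection{Recoil and Energy Loss}

Consider unpolarized scattering by one-photon exchange,
\begin{equation}
e(k)+{\rm proton}(p)\to e'(k_\ell)+{\rm jet}(k_J)+X\,,
\end{equation}
with $q_\gamma=k-k_\ell$, $Q^2=-q_\gamma^2$, $x=Q^2/(2p\cdot q_\gamma)$ and inelasticity $y$. We neglect the proton mass. The jet momentum is the sum of the momenta of its constituents. In the laboratory frame we set
\begin{equation}
\vec P=\vec k_{\ell\perp}\,,\qquad \vec q=\vec k_{\ell\perp}+\vec k_{J\perp}\,,\qquad P=Q\sqrt{1-y}\,.
\end{equation}
This $\vec P$ differs from that of Ref.~\cite{HXYZ} by $\vec q/2$, which is a power correction.

The Born jet momentum $p_J=xp+q_\gamma$ is lightlike and has transverse component $-\vec P$. Decompose each final state momentum as
\begin{equation}
k_i=z_i\,p_J+v_i\,xp+\kappa_i\,,\qquad \kappa_i\cdot p=\kappa_i\cdot p_J=0\,.
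\end{equation}
Here $z_i,v_i\ge0$, $\sum_iz_i=1$, and $\kappa_i$ is the transverse momentum in the Breit frame. Because $\kappa_i\cdot p=0$, it differs from its laboratory transverse part $\vec\kappa_i$ by a multiple of $p$. Hence $\kappa_i\cdot\kappa_j=-\vec\kappa_i\cdot\vec\kappa_j$, and rotations about the Breit axis act on the $\vec\kappa_i$ as ordinary rotations.

The laboratory transverse momentum is $\vec k_{i\perp}=\vec\kappa_i-z_i\vec P$. For the jet, whose variables we call $z$ and $\vec\kappa$, this gives the exact identity
\begin{equation}
\vec q=\vec\kappa+(1-z)\vec P\,,\qquad 1-z\ge0\,.
\label{kin}
\end{equation}
The imbalance is thus a Breit-frame recoil plus an energy loss that always points along $\vec P$.

We call a jet definition covariant if its only reference vectors are $p$ and $q_\gamma$. An example is clustering with
\begin{equation}
d_{ij}=\min(z_i^{-2},z_j^{-2})\,\frac{|\vec\kappa_i/z_i-\vec\kappa_j/z_j|^2}{r^2}\,,\qquad d_{iB}=z_i^{-2}\,,
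\label{alg}
\end{equation}
followed by selection of the jet with the largest $z$. The geometric distance here is that of the Centauro algorithm~\cite{Centauro}.

Narrow laboratory-frame jets are of this type. For a massless particle, $\vec k_{i\perp}/(z_iP)$, read as a complex number, equals $e^{y_i-y_J+i\phi_i}$, where $y_i$ and $y_J$ are the rapidities of $k_i$ and $p_J$. Within a distance of order $R$ from $p_J$ we therefore have
\begin{equation}
\Delta R_{ij}=\frac{|\vec\kappa_i/z_i-\vec\kappa_j/z_j|}{P}\,[1+{\cal O}(R)]\,,\qquad k_{i\perp}=z_iP\,[1+{\cal O}(R)]\,.
\end{equation}
As $R\to0$, the usual anti-$k_T$ algorithm reduces to Eq.~(\ref{alg}) with $r=RP$. The same reasoning applies to the $k_T$ and Cambridge/Aachen algorithms.

For a covariant jet, the hadronic tensor has the usual semi-inclusive decomposition, with structure functions that depend on $x$, $Q^2$, $z$ and $|\vec\kappa|$. The leading-power term is the transverse structure function, which we denote by $F$. The others are suppressed by powers of $|\vec\kappa|/Q$ in massless perturbation theory~\cite{BBDM}. After removing the lepton flux factor, the cross section at fixed $x$ and $Q^2$ is
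\begin{equation}
\sigma(\vec q)=\int dz\,F\big(z,|\vec q-(1-z)\vec P|\big)\,.
\label{sigma}
\end{equation}
We normalize the $\sigma_n$ of Eq.~(\ref{harm}) to be the harmonics of this function. Its Fourier transform is
\begin{equation}
W(\vec b)=\int d^2q\,e^{i\vec b\cdot\vec q}\sigma(\vec q)=w(b,-i\vec b\cdot\vec P)\,,\qquad
w(b,N)=\int dz\,d^2\kappa\;e^{i\vec b\cdot\vec\kappa-N(1-z)}F(z,|\vec\kappa|)\,.
\label{w}
\end{equation}
The angle $\phi_b$ between $\vec b$ and $\vec P$ enters only through $N=-ibP\cos\phi_b$. The function $w$ is analytic in $N$, and the weight $e^{-N(1-z)}$ is bounded by one for ${\rm Re}\,N\ge0$.

\subsection{An Exact Relation between the Harmonics}

The function $F$ does not depend on $P$, which can be varied at fixed $x$ and $Q^2$ by changing the beam energy. Let $D=P\partial_P$ at fixed $x$, $Q^2$ and $r$. Let $\partial_1$ and $\partial_2$ be the derivatives with respect to the components of $\vec q$ parallel and perpendicular to $\vec P$. On the integrand of Eq.~(\ref{sigma}), $D$ acts as $-(1-z)P\partial_1$. By rotational invariance in $\vec\kappa$, $\partial_\phi$ acts as $(1-z)P\partial_2$. It follows that
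\begin{equation}
\partial_2\,D\sigma+\partial_1\,\partial_\phi\sigma=0\,.
\end{equation}
Now use $(\partial_1\pm i\partial_2)[g(q)e^{in\phi}]=(g'\mp ng/q)\,e^{i(n\pm1)\phi}$ and collect the coefficient of $e^{i(n+1)\phi}$:
\begin{equation}
(q\partial_q+n+2)(D+n+2)\,\sigma_{n+2}=(q\partial_q-n)(D-n)\,\sigma_n\,,\qquad n\ge0\,.
\label{exact}
\end{equation}
The harmonics are bounded at $q=0$ and at $P=0$, so this equation integrates to
\begin{equation}
\sigma_{n+2}=(1-I_n^P)(1-I_n^q)\,\sigma_n\,,\qquad
I_n^u\,g=\frac{2n+2}{u^{n+2}}\int_0^udu'\,u'^{\,n+1}g(u')\,.
\label{exactint}
\end{equation}
All even harmonics therefore follow from $\sigma_0(q,P)$, and all odd ones from $\sigma_1(q,P)$. For the transverse structure function this holds at any radius and requires neither factorization nor perturbation theory.

As a check, take the one-loop tail $\sigma_n\propto c_n/q^2$ with $n\ge1$. Since $R=r/P$, Eq.~(\ref{exact}) becomes
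\begin{equation}
(n+2)(n+R\partial_R)\,c_n=n\,(n+2-R\partial_R)\,c_{n+2}\,.
\end{equation}
For the coefficients in Eq.~(\ref{old}) this requires $f(n+2)-f(n)=-2/n-2/(n+2)$, which is verified in Appendix~\ref{appA}. The first correction found in Ref.~\cite{HXYZ}, $n^2R^2/4$, satisfies the equation separately.

\section{Lepton Plus Narrow Jet}

For $R\ll1$ we can determine the angular dependence at a single value of $P$. In this section we drop positive powers of $R$ at fixed $n$.

\subsection{Azimuthal Dependence to All Orders}

We start from the small-$R$ factorization formula. It was derived, including NGLs, for boson-jet production in Ref.~\cite{CSW}, Eqs.~(2.23) and (2.27), following Ref.~\cite{BNRS}. With a single incoming hadron it reads~\cite{LJ}
\begin{equation}
W(\vec b)=H(Q,\mu)\sum_qe_q^2\,xB_q(x,b,\mu)\;S(\vec b,\mu)\;{\cal J}(N,RP,\mu)\,.
\label{fact}
\end{equation}
We need the following properties of its ingredients.
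\begin{itemize}
\item The hard function $H$ and the beam function $B_q$ are real and independent of $\phi_b$.
\item The global soft function $S$ is built from two Wilson lines along $p$ and $p_J$, with no jet boundary. Its rapidity divergence cancels against that of $B_q$.
\item ${\cal J}$ is the product of jet and collinear-soft functions, summed over the number of energetic partons in the jet. It is the same for all light quarks and antiquarks, and it contains all dependence on the jet radius and algorithm. It depends on $\vec b$ only through $N$.
\end{itemize}
The last property holds because collinear-soft particles have $z_i\sim1/|N|$ and $|\vec\kappa_i|\sim RP/|N|$, so that $\vec b\cdot\vec\kappa_i$ is negligible. The conditions for Eq.~(\ref{fact}) are thus
\begin{equation}
|N|\gg1\,,\qquad |N|\gg R\,bP\,.
\label{cond}
\end{equation}
On the physical axis the second condition is $|\cos\phi_b|\gg R$. The power counting uses only $|N|$ and the boundedness of the weight, so Eq.~(\ref{fact}) applies to $w(b,N)$ for all ${\rm Re}\,N\ge0$ satisfying Eq.~(\ref{cond}).

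We regulate the rapidity divergence along the beam by a weight $e^{-\tau v_i}$ for each emitted particle, with $\tau\to0$. Then
\begin{equation}
S=\frac{1}{N_c}\sum_X{\rm tr}\,\big|\langle X|T\,Y^\dagger_{p_J}Y_p|0\rangle\big|^2\;
e^{-i\vec b\cdot\vec\kappa_X-Nz_X-\tau v_X}\,,
\end{equation}
where $\vec\kappa_X$, $z_X$ and $v_X$ are summed over the state $X$. A boost along the Breit axis sends $z_X\to\lambda z_X$ and $v_X\to v_X/\lambda$. It leaves the Wilson lines, the vacuum and $\vec\kappa_X$ unchanged, so $S$ depends on $N$ and $\tau$ only through $N\tau$.

For real $N>0$ we may therefore replace both $N$ and $\tau$ by $\sqrt{N\tau}$. The damping factor becomes $\exp(-2\sqrt{N\tau}\,E_X/Q)$, where $E_X$ is the Breit-frame energy. This is the standard TMD soft function with the exponential regulator~\cite{LNZ}, at the rapidity scale $\nu^2=Q^2e^{-2\gamma_E}/(N\tau)$. Its logarithm is linear in $\ln\nu$ to all orders~\cite{LNZ,Vladimirov}:
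\begin{equation}
\ln S=K(b,\mu)\ln\frac{\nu^2}{\mu_b^2}+s(b,\mu)\,,\qquad \mu_b=\frac{2e^{-\gamma_E}}{b}\,.
\label{soft}
\end{equation}
Here $s$ is real, and $K$ is the Collins-Soper kernel in the convention~\cite{Collins}
\begin{equation}
\frac{dK}{d\ln\mu}=-2\Gamma(\alpha_s)\,,\qquad
K=-\frac{2\alpha_sC_F}{\pi}\ln\frac{\mu}{\mu_b}+{\cal O}(\alpha_s^2)\,,
\label{K}
\end{equation}
with $\Gamma$ the cusp anomalous dimension. Analyticity extends Eq.~(\ref{soft}) to complex $N$.

The dependence on $\tau$ now factors out and cancels against $B_q$. Collecting all $N$-independent factors into a real function ${\cal F}$, we obtain
\begin{equation}
W(\vec b)={\cal F}(b,\mu)\;e^{-K(b,\mu)L}\;{\cal J}(L,\mu)\,,
\label{allorder}
\end{equation}
where
\begin{equation}
L=\ln(e^{\gamma_E}N)=L_b+X\,,\qquad L_b=\ln\frac{P}{\mu_b}\,,\qquad X=\ln(-2i\cos\phi_b+0)\,.
\end{equation}
The only factor that depends on both $b$ and $\vec b\cdot\vec P$ is $e^{-KL}$. We describe the jet by its logarithmic slope
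\begin{equation}
\gamma(L,\mu)=-\partial_L\ln{\cal J}(L,\mu)\,.
\end{equation}
Since $W$ is independent of $\mu$, so is $K+\gamma=-\partial_L\ln w$.

\subsection{Resummed Harmonics}

Write $W=W_0+2\sum_{n\ge1} i^nW_n\cos(n\phi_b)$. With $c=\cos\phi_b$ and the Chebyshev polynomials $T_n$,
\begin{equation}
\sigma_n(q)=\int\frac{b\,db}{2\pi}J_n(bq)\,W_n(b)\,,\qquad
W_n(b)=\frac{i^{-n}}{\pi}\int_{-1}^1\frac{dc\;T_n(c)}{\sqrt{1-c^2}}\;w(b,-ibPc)\,.
\label{Wn}
\end{equation}
The integral passes through $c=0$, where the conditions~(\ref{cond}) fail. After resummation, the factorized integrand can even be non-integrable there, as was noted for boson-jet production in Ref.~\cite{CSW}.

For a single jet, Eq.~(\ref{kin}) removes this difficulty. The upper half $c$ plane is the half plane ${\rm Re}\,N>0$. Before making any approximation, we move the contour in Eq.~(\ref{Wn}) to the upper unit semicircle. There $|N|=bP$, so the conditions~(\ref{cond}) hold on the whole contour when $bP\gg1$ and $R\ll1$. We may then insert Eq.~(\ref{allorder}). The same argument applies to the harmonics of $\ln W$, because each perturbative coefficient of $\ln w$ is a polynomial in those of $w/w_{\rm Born}$.

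The integral we need is evaluated in Appendix~\ref{appA}. Replacing $w$ by $e^{sX}$ in Eq.~(\ref{Wn}), on the deformed contour, gives
\begin{equation}
G_n(s)=\frac{\Gamma\big(\frac{n-s}{2}\big)}{2\,\Gamma(-s)\,\Gamma\big(1+\frac{n+s}{2}\big)}\,,
\label{G}
\end{equation}
where $\Gamma$ is here Euler's function. $G_n$ is entire in $s$. Expanding $\ln{\cal J}(L_b+X)$ in $X$ and using $X^ke^{sX}=\partial_s^ke^{sX}$, we find
\begin{equation}
W_n(b)=\overline W(b)\,\exp\Big[-\sum_{k\ge2}\frac{\gamma^{(k-1)}}{k!}\,\partial_s^k\Big]G_n(s)\Big|_{s=-\eta}\,,
\qquad \eta=K(b,\mu)+\gamma(L_b,\mu)\,.
\label{resummed}
\end{equation}
The derivatives $\gamma^{(k)}=\partial_L^k\gamma$ are taken at $L_b$. The real prefactor $\overline W={\cal F}e^{-KL_b}{\cal J}(L_b)$ contains the parton distribution and the Sudakov factor.

Equations~(\ref{Wn}) and (\ref{resummed}) are the all-order replacement of Eq.~(\ref{old}). At lowest order $\eta=(\alpha_sC_F/\pi)\ln(1/R^2)$ and $\gamma'=2\alpha_sC_F/\pi$, as shown in subsection D. Expanding in these gives $W_n/\overline W=\alpha_sC_Fc_n/(n\pi)$, in agreement with Ref.~\cite{HXYZ}. The full expression keeps all powers of $\eta$ and stays finite for $\eta\ge1$, where the integral over real angles would diverge.

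\subsection{Recursion Relation and Phase}

The logarithm of Eq.~(\ref{allorder}) is $\ln{\cal F}+e^{X\partial_L}(-KL+\ln{\cal J})$, evaluated at $L=L_b$. At each order in $\alpha_s$ the bracket is a polynomial in $L$, so we can apply Eq.~(\ref{G}) with $s\to\partial_L$. For $n\ge1$, put $nG_n(s)=-sM_n(s)$. Then
\begin{equation}
C_n(b)=K(b,\mu)+M_n(\partial_L)\,\gamma(L,\mu)\Big|_{L=L_b}\,,\qquad
M_n(s)=\frac{n\,\Gamma\big(\frac{n-s}{2}\big)}{2\,\Gamma(1-s)\,\Gamma\big(1+\frac{n+s}{2}\big)}\,,
\label{master}
\end{equation}
where we used $M_n(0)=1$. The kernel contributes equally to every harmonic, and the whole dependence on $n$ is carried by the explicit function $M_n$.

The identity $\Gamma(u+1)=u\Gamma(u)$ implies
\begin{equation}
\Big(1+\frac{s}{n+2}\Big)M_{n+2}(s)=\Big(1-\frac sn\Big)M_n(s)\,.
\end{equation}
On the second term of Eq.~(\ref{master}), $b\partial_b$ acts as $\partial_L$. That term therefore drops out of the left-hand side of Eq.~(\ref{rec}), and the first term produces the right-hand side. This proves the recursion. The operator $1+b\partial_b/(n+2)$ is invertible on polynomials in $\ln b$, so $C_1$, $C_2$ and $K$ determine all higher harmonics order by order.

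The source term is
\begin{equation}
b\partial_bK=-2A\big(\alpha_s(\mu_b)\big)\,,
\end{equation}
where $A=\alpha_sC_F/\pi+\cdots$ is the double-logarithmic coefficient of the Drell-Yan Sudakov factor~\cite{CSS}. It is known through $\alpha_s^4$ from the cusp and rapidity anomalous dimensions~\cite{Cusp4,LiZhu,Rap4}.

To prove Eq.~(\ref{phase}), take two vectors with $\vec b\cdot\vec P=\vec b'\cdot\vec P>0$, both satisfying Eq.~(\ref{cond}). They have the same $L$, so ${\cal J}$ cancels in the ratio:
\begin{equation}
\frac{W(\vec b)}{W(\vec b')}=\frac{{\cal F}(b,\mu)}{{\cal F}(b',\mu)}\;e^{-[K(b,\mu)-K(b',\mu)]L}\,.
\end{equation}
The first factor is real and ${\rm Im}\,L=-\pi/2$. This gives Eq.~(\ref{phase}), up to a multiple of $\pi$ if ${\cal F}$ changes sign. In terms of averages over events at fixed $x$, $Q$ and $P$, define
\begin{equation}
\tan\theta(\vec b)=\frac{\langle\sin(\vec b\cdot\vec q)\rangle}{\langle\cos(\vec b\cdot\vec q)\rangle}\,.
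\end{equation}
The numerator is built from the odd harmonics and the denominator from the even ones. For perturbative $b$ and $b'$ our result reads
\begin{equation}
\theta(\vec b)-\theta(\vec b')=-\pi\int_{b'}^{b}\frac{d\bar b}{\bar b}\,A\big(\alpha_s(\mu_{\bar b})\big)\,.
\label{theta}
\end{equation}

Three comments are useful. First, the effect is sizable. For $\phi_{b'}=0$ and $\phi_b=\pi/3$, the leading term of Eq.~(\ref{theta}) is $-\alpha_sC_F\ln2\approx-0.92\,\alpha_s$.

Second, the phase difference is insensitive to the narrow-jet approximation. Appendix~\ref{appB} shows that at ${\cal O}(\alpha_s)$ it is exact in $R$ for laboratory-frame jets, provided both angles are smaller than $\pi/2-R$. Corrections in $R$ thus start at two loops.

Third, the derivation of Eq.~(\ref{phase}) made no expansion of ${\cal F}$, $K$ or ${\cal J}$. The relation remains valid for nonperturbative functions to the extent that Eqs.~(\ref{fact}) and (\ref{soft}) do. For example, hadronization lowers the jet momentum by an amount $\Delta\propto\Lambda_{\rm QCD}/R$~\cite{DMS}. This multiplies ${\cal J}$ by $e^{i\Delta b\cos\phi_b}$ and adds $\Delta\,b/2$ to $C_1$, yet it cancels in both Eq.~(\ref{rec}) and Eq.~(\ref{phase}). The $b$ dependence of $K$ is therefore accessible at one value of $Q$, whereas the ratio method of Ref.~\cite{BMV} needs two.

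\subsection{Two-loop Coefficients}

To evaluate the individual $C_n$ we need the form of $\gamma$. We now specialize to anti-$k_T$ jets. With $a=\alpha_s/\pi$, the standard inputs are~\cite{Collins,LiZhu}
\begin{align}
\frac{da}{d\ln\mu}&=-2\beta a^2+\cdots, & \beta&=\frac{11C_A-2N_f}{12}\,,\nonumber\\
\Gamma&=C_F\,(a+g_2a^2+\cdots)\,, & g_2&=C_A\Big(\frac{67}{36}-\frac{\pi^2}{12}\Big)-\frac{5N_f}{18}\,,\\
K(b,\mu_b)&=C_Fk_2a^2+\cdots, & k_2&=C_A\Big(\frac{7\zeta_3}{4}-\frac{101}{54}\Big)+\frac{7N_f}{27}\,.\nonumber
\end{align}
The natural collinear-soft scale is $\mu_c=RPe^{-L}$, which equals $R\mu_b$ at $L=L_b$. Because $K+\gamma$ is independent of $\mu$, Eq.~(\ref{K}) gives
\begin{equation}
\gamma(L,\mu)=2\int_{\mu_c}^{\mu}\frac{d\mu'}{\mu'}\,\Gamma+\hat\gamma(L)\,,\qquad \hat\gamma(L)=\gamma(L,\mu_c)\,.
\label{gamma}
\end{equation}
At one loop the $L$-dependent part of $\ln{\cal J}$ is $-aC_F\ln^2(\mu/\mu_c)$~\cite{Buffing,LJ}, so $\hat\gamma$ has no one-loop term.

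The large logarithms left in $\hat\gamma$ are non-global. Their leading series is the hemisphere function $S_{\rm NG}$~\cite{DS,BDKM,CSW},
\begin{equation}
\ln S_{\rm NG}(t)=-\frac{\pi^2}{3}C_FC_At^2+{\cal O}(t^3)\,,\qquad t=\frac12\int_{\mu_c}^{RP}\frac{d\mu}{\mu}\,a(\mu)\,,
\end{equation}
which is available numerically at $N_c=3$~\cite{HHU}. Subleading NGLs, and the clustering logarithms of the anti-$k_T$ algorithm, carry one more power of $a$ at fixed $t$~\cite{BH}. Let $a_c=a(\mu_c)$ and $h(t)=-d\ln S_{\rm NG}/dt$. Since $\partial_Lt=a_c/2$,
\begin{equation}
\hat\gamma=\frac{a_c}{2}\,h(t)+a_c^2\,C_F\,d(t)+{\cal O}(a_c^3)\,,
\label{gammahat}
\end{equation}
at fixed $t$. This equation defines the subleading function $d(t)$, which we do not compute.

Each derivative of $\hat\gamma$ costs a power of the coupling, because $\partial_La_c=2\beta a_c^2$. From Eqs.~(\ref{gamma}) and (\ref{gammahat}),
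\begin{equation}
\gamma'=2\Gamma(a_c)+a_c^2\Big(\beta h+\frac{h'}{4}\Big)+{\cal O}(a_c^3)\,,\qquad
\gamma''=4\beta C_Fa_c^2+{\cal O}(a_c^3)\,,
\end{equation}
and all higher derivatives are ${\cal O}(a_c^3)$. Appendix~\ref{appA} gives
\begin{equation}
M_n(s)=1+\frac{f(n)}{2}\,s+\Big[\frac{f(n)^2}{8}+\frac{1}{2n^2}-\frac{\pi^2}{12}\Big]s^2+\cdots,\qquad
f(n)=-2\Big[\psi\Big(\frac n2\Big)+\gamma_E+\frac1n\Big].
\label{Mexp}
\end{equation}
Inserting these into Eq.~(\ref{master}), we arrive at
\begin{equation}
C_n=\eta+f(n)\Big[\Gamma(a_c)+a_c^2\Big(\frac{\beta h}{2}+\frac{h'}{8}\Big)\Big]
+\beta C_Fa_c^2\Big[\frac{f(n)^2}{2}+\frac{2}{n^2}-\frac{\pi^2}{3}\Big]+{\cal O}(a_c^3)\,,
\label{Cres}
\end{equation}
with $a_c=a(R\mu_b)$ and $\eta=K(b,R\mu_b)+\hat\gamma(L_b)$.

The function $d(t)$ appears only in $\eta$, which does not depend on $n$. Every difference $C_n-C_m$ is therefore determined through the terms $\alpha_s^{k+2}L_b^k$ for all $k$. This is next-to-next-to-next-to-leading logarithmic accuracy in $\ln W$, although only the leading non-global function is needed.

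Finally we expand Eq.~(\ref{Cres}) in $a=a(\mu_b)$. With $\ell=\ln(1/R^2)$,
\begin{equation}
a_c=a+\beta\ell a^2\,,\qquad
K(b,R\mu_b)=C_F\Big[a\ell+a^2\Big(g_2\ell+\frac{\beta\ell^2}{2}+k_2\Big)\Big]\,,\qquad
h=\frac{2\pi^2}{3}C_FC_A\,t\,,
\end{equation}
to the required order, and $t=aL_b/2$. In terms of $c_n=\ell+f(n)$ the result is
\begin{equation}
\frac{C_n}{C_F}=a\,c_n+a^2\bigg[g_2\,c_n+\frac{\beta}{2}\Big(c_n^2+\frac{4}{n^2}-\frac{2\pi^2}{3}\Big)
+\frac{\pi^2C_A}{12}\Big(\ln\frac{P^2}{\mu_b^2}+f(n)\Big)+k_2+d(0)\bigg]+{\cal O}(a^3)\,.
\label{twoloop}
\end{equation}
This gives the complete two-loop dependence on $n$, $R$ and $b$. The remaining number $d(0)$ also multiplies the single logarithm $-a^2C_FL_b$ in $C_0$, so a calculation of the azimuthally averaged spectrum suffices to fix it.

Equation~(\ref{twoloop}) satisfies the recursion~(\ref{rec}), with the terms in $\beta$ and the explicit non-global terms canceling separately. Appendix~\ref{appB} reproduces the combination $c_n^2+4/n^2$ by a direct momentum-space integration.

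\section{Photon-Jet and Dijet Final States}

The two-loop result carries over to the other processes of Ref.~\cite{HXYZ} with at most three colored partons. We consider the product of the global soft function and the factors ${\cal J}$ in one partonic channel. Angular dependence from the target, such as that of linearly polarized gluons, multiplies this product and is not included. For hadron collisions we neglect Glauber exchange, as in Ref.~\cite{CSW}.

With at most three partons the tripole color structure vanishes by color conservation. Through two loops, Ref.~\cite{FuSoft}, Eqs.~(3.2), (4.1), (4.7) and (4.8), then gives
\begin{equation}
\ln S=-\sum_{i<j}{\bf T}_i\cdot{\bf T}_j\;g(\rho_{ij})\,,\qquad
g(\rho)\to g_\infty(\rho)=\frac{K\ln\rho+s}{C_F}\quad\text{for }|\rho|\to\infty\,,
\end{equation}
where $g$ is the dipole function first computed in Ref.~\cite{LMP}. A beam-beam dipole is isotropic. A dipole formed by a beam and the jet opposite to $\vec P$ is given by $g_\infty$, with $\ln\rho=-X$ up to isotropic terms. For a jet along $\vec P$, $X$ is replaced by $X^*$. The jet-jet dipole has $\rho_{12}=\cosh^2(\Delta y/2)/\cos^2\phi_b$, where $\Delta y$ is the rapidity separation. Thus $\ln\rho_{12}=-X-X^*$ up to isotropic terms.

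We add and subtract $g_\infty$ in the jet-jet dipole. The color weights of all dipoles attached to a jet sum to its Casimir $C_J$, so each jet acquires exactly the angular factor of Eq.~(\ref{allorder}) with $K\to(C_J/C_F)K$. Therefore
\begin{equation}
C_n^{\rm process}=\sum_{{\rm jets}\ J}(\pm1)^n\,C_n^{(J)}-{\bf T}_1\cdot{\bf T}_2\,\Delta_n+{\cal O}(a^3)\,.
\label{other}
\end{equation}
The upper sign is for the jet opposite to $\vec P$. The coefficient $C_n^{(J)}$ is Eq.~(\ref{twoloop}) with the overall $C_F$ replaced by $C_J$, and with the quark or gluon value of $d(0)$. The last term is present only for dijets. There $\Delta_n$ is the harmonic, in the sense of Eq.~(\ref{defC}), of $g(\rho_{12})-g_\infty(\rho_{12})$. It is independent of the jet radius and algorithm and vanishes as $\Delta y\to\infty$. We have not evaluated its two-loop term in closed form.

For two jets the contour of Sec.~IIIB is pinched, and we claim Eq.~(\ref{other}) only at fixed order. The singularities at $\cos\phi_b=0$ are then logarithmic, and the strip $|\cos\phi_b|\lesssim R$ contributes a power correction.

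For $qg\to q\gamma$, Eq.~(\ref{other}) says that Eq.~(\ref{twoloop}) applies unchanged. For a color-singlet quark pair and for $\gamma^{(*)}g\to q\bar q$ it gives, respectively,
\begin{equation}
C_2^{\rm diff}=2C_2+C_F\Delta_2\,,\qquad C_2^{\gamma g}=2C_2-\frac{\Delta_2}{2N_c}\,.
\end{equation}
At one loop, $\Delta_2=2a\ln(a_2/a_1)$ in the notation of Ref.~\cite{HXYZ}, and we recover both of its coefficients. Up to a term suppressed by $1/N_c^2$, Eq.~(\ref{twoloop}) thus also gives the two-loop soft background to the linearly polarized gluon distribution in dijet electroproduction.

\section{Conclusions}

We have extended the one-gluon description of the lepton-jet asymmetries to all orders. The imbalance is the sum of a rotationally symmetric recoil and a positive energy loss along the lepton direction. For covariant jets of any radius, this implies the exact relation~(\ref{exactint}). For narrow jets it leads, together with factorization, to the resummed harmonics~(\ref{resummed}) and the closed formula~(\ref{master}). The recursion~(\ref{rec}) and the phase difference~(\ref{phase}) are free of non-global effects and are known to four loops. The two-loop coefficients are given by Eq.~(\ref{twoloop}).

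The common constant $d(0)$ remains to be computed, as does the two-loop dijet term $\Delta_n$. We have not treated channels with four colored partons or power corrections in $q/P$, and we have made no comparison with data. The phase difference is a natural first target for such a comparison, since it requires only the averages of $\sin(\vec b\cdot\vec q)$ and $\cos(\vec b\cdot\vec q)$ in lepton-jet events at HERA or the Electron-Ion Collider.

\appendix

\section{The Fourier coefficients of $e^{sX}$}
\label{appA}

For $-1<{\rm Re}\,s<0$,
\begin{equation}
e^{sX}=(-2i\cos\phi_b+0)^s=\frac{2^s}{\Gamma(-s)}\int_0^\infty du\,u^{-s-1}e^{iu\cos\phi_b}\,.
\end{equation}
The projection~(\ref{Wn}) turns $e^{iu\cos\phi_b}$ into $J_n(u)$. The standard integral
\begin{equation}
\int_0^\infty du\,u^{-s-1}J_n(u)=2^{-s-1}\,\frac{\Gamma\big(\frac{n-s}{2}\big)}{\Gamma\big(1+\frac{n+s}{2}\big)}
\label{bessel}
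\end{equation}
then gives Eq.~(\ref{G}). In this strip the integrals over the real segment and over the semicircle agree. The latter is entire in $s$, so Eq.~(\ref{G}) holds for all $s$.

Expanding the Gamma functions in $M_n$ gives
\begin{equation}
\ln M_n(s)=-\frac s2\Big[\psi\Big(\frac n2\Big)+\psi\Big(1+\frac n2\Big)+2\gamma_E\Big]
+\frac{s^2}{8}\Big[\psi'\Big(\frac n2\Big)-\psi'\Big(1+\frac n2\Big)\Big]-\frac{\pi^2s^2}{12}+\cdots.
\end{equation}
With $\psi(1+u)=\psi(u)+1/u$ and $\psi'(1+u)=\psi'(u)-1/u^2$, this is Eq.~(\ref{Mexp}).

Reference~\cite{HXYZ} defines $f(n)$ by
\begin{equation}
f(n)=\frac2\pi\int_0^\pi d\phi\,(\pi-\phi)\cot\phi\,(\cos n\phi-1)\,.
\end{equation}
For $n\ge1$ this definition implies
\begin{equation}
f(n+2)-f(n)=-\frac2\pi\int_0^\pi d\phi\,(\pi-\phi)\big[\sin n\phi+\sin(n+2)\phi\big]=-\frac2n-\frac{2}{n+2}\,.
\end{equation}
The closed form in Eq.~(\ref{Mexp}) obeys the same recursion and has the same values $f(1)=4\ln2-2$ and $f(2)=-1$. The two expressions therefore coincide.

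\section{Checks from one-gluon emission}
\label{appB}

We first compute the one-loop phase at finite $R<\pi/2$. Up to isotropic terms, the one-gluon distribution is $\alpha_sC_F\,u(\phi)/(2\pi^2q^2)$. Outside the azimuthal range of the cone, $u$ does not depend on $R$~\cite{HXYZ}:
\begin{equation}
u(\phi)=2(\pi-|\phi|)\cot|\phi|\,,\qquad R<|\phi|\le\pi\,.
\end{equation}
Using $\int_0^\infty dq\,\sin(\lambda q)/q=\frac\pi2\,{\rm sgn}\,\lambda$, we have
\begin{equation}
\theta=\frac{\alpha_sC_F}{4\pi}\int_{-\pi}^{\pi}d\phi\;u(\phi)\,{\rm sgn}\cos(\phi-\phi_b)\,.
\end{equation}
For $|\phi_b|<\pi/2-R$, its derivative involves $u$ only outside the cone:
\begin{equation}
\frac{d\theta}{d\phi_b}=\frac{\alpha_sC_F}{2\pi}\Big[u\Big(\phi_b+\frac\pi2\Big)-u\Big(\phi_b-\frac\pi2\Big)\Big]
=-\alpha_sC_F\tan\phi_b\,.
\end{equation}
Hence $\theta=\alpha_sC_F\ln\cos\phi_b$ plus a function of $R$ alone. When $b\cos\phi_b=b'\cos\phi_{b'}$, the phase difference is $-\alpha_sC_F\ln(b/b')$. This is Eq.~(\ref{theta}) at lowest order, with no correction in $R$.

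Next we check the $\beta$ term of Eq.~(\ref{twoloop}). Take the eikonal distribution $(C_F/\pi)\,a(\kappa)\,(dz/z)\,d^2\kappa/\kappa^2$ of one gluon, with $a(\kappa)=a\,(\kappa/\mu_b)^{2\epsilon}$ and $\epsilon=-\beta a$. Let $\xi=\vec q/(zP)$, read as a complex number with argument $\phi$. Then $\kappa=q\,|1-\xi|/|\xi|$, and the gluon lies outside the jet when $|1-\xi|>R$. Thus
\begin{equation}
C_n=aC_F\bigg[n\int\frac{dq}{q}\,J_n(bq)\Big(\frac{q}{\mu_b}\Big)^{2\epsilon}\bigg]
\int_{|1-\xi|>R}\frac{d^2\xi}{\pi}\,\frac{\cos n\phi}{|1-\xi|^{2-2\epsilon}|\xi|^{2\epsilon}}\,.
\end{equation}
By Eq.~(\ref{bessel}), the bracket equals $1-\epsilon f(n)+{\cal O}(\epsilon^2)$. For small $R$, the remaining integral is a complex Beta function minus the contribution of the excluded disk:
\begin{equation}
\frac{2\,\Gamma(\epsilon)\,\Gamma(1-\epsilon+\frac n2)}{n\,\Gamma(1-\epsilon)\,\Gamma(\epsilon+\frac n2)}-\frac{R^{2\epsilon}}{\epsilon}
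=c_n+\epsilon\Big[\frac{f(n)^2-\ell^2}{2}-\frac{2}{n^2}\Big]+{\cal O}(\epsilon^2)\,.
\end{equation}
The product of the two factors is $c_n+\frac{\beta a}{2}(c_n^2+4/n^2)$. This reproduces the dependence of the $\beta$ term on $n$ and $R$. The $n$-independent constant is not tested by this calculation.

\end{document}
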